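\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\sss{\mathcal S}
\newcommand\cK{\mathcal K}
\newcommand\cF{\mathcal F}
\newcommand\kk{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\rk{\rho_\kappa}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\bE{\operatorname{\mathbf E}}
\newcommand\bP{\operatorname{\mathbf P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\iso{\operatorname{iso}}
\newcommand\pto{\overset{\mathrm p}{\to}}
\newcommand\dd{\,d}
\newcommand\norm[1]{\|#1\|}
\newcommand\ip[1]{\langle #1\rangle}
\newcommand\ett{\mathbf 1}

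\begin{document}

\title[Isolated vertices and the phase transition]
{Isolated vertices and the phase transition in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05; 05C80}

\begin{abstract}
Bollob\'as, Janson and Riordan found the threshold for a giant component,
and the size of that component, in a very general sparse random graph with
conditionally independent edges. We give a short, self-contained proof of
their theorem, under their hypotheses.

The one estimate that we need about the random graph is a law of large
numbers for isolated vertices. Remove components one at a time, and count
the isolated vertices that remain. This number cannot increase, and that
forces the removed set to jump from negligible size to the size of the
giant component in a single step. The same count gives the matching upper
bound. No coupling with a branching process, sprinkling, or reduction to
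finitely many types is required.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Erd\H os and R\'enyi \cite{ER} discovered that a random graph acquires a
component of linear order when its average degree passes $1$. For
$G(n,c/n)$ with $c>1$, the proportion of vertices in this component tends
to the positive root of $\rho=1-e^{-c\rho}$.

Many later models have vertices of different kinds. Building on work of
S\"oderberg \cite{Sod}, Bollob\'as, Janson and Riordan \cite{BJR} treated a
large class of these at once. Each vertex has a type in a separable metric
space, and the edge probabilities are governed by an integrable kernel
$\kk$. Their main theorem says that there is a giant component precisely
when the integral operator $T$ with kernel $\kk$ has norm greater than $1$.
For irreducible $\kk$, its size is given by the largest solution of
$f=1-e^{-Tf}$.

The proof in \cite{BJR} has two stages, as does the later proof of a more
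general result in \cite{cut}. First the vertices in large components are
counted, by comparing the graph locally with a branching process. Then
these components are joined together by `sprinkling' edges that were held
in reserve. Sprinkling changes the kernel, so one must also show that the
survival probability of the branching process depends continuously on it.

Our aim is to replace all of this by a count of isolated vertices. We
describe a set of vertices by its \emph{profile} $f$, where $f(x)$ is
roughly the proportion of the vertices of type $x$ that lie in the set. Let
$A$ be obtained by revealing whole components and stopping according to any
rule. The argument has three steps.
\begin{itemize}
\item
The graph outside $A$ has not been examined, so we know how many isolated
vertices it has. Subtracting from the total shows that the isolated
vertices \emph{inside} $A$ have profile close to
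$e^{-T(1-f)}(f-1+e^{-Tf})$, where $f$ is the profile of $A$.
\item
A profile is non-negative, so $f\ge1-e^{-Tf}$ in the limit. For irreducible
$\kk$, such an $f$ is either zero or at least the survival probability.
Hence, if we stop as soon as $|A|\ge\eps n$, the last component revealed
must be the giant.
\item
If $A$ is the component of a random vertex, it contains at most one
isolated vertex. Then $f=1-e^{-Tf}$ in the limit, which gives the upper
bound.
\end{itemize}
In expectation, the first step is a form of an identity known in epidemic
theory \cite{vBML,Ball} and for $G(n,p)$ \cite{Rath}.

Sections \ref{Smodel} and \ref{Sresults} contain the definitions and
statements, and Section~\ref{Sex} illustrates the method on $G(n,c/n)$. The
proof occupies Sections \ref{Sbranch} to \ref{Sgiant}, and assumes no
result about random graphs. In Section~\ref{Searlier} we compare it with
earlier work and identify the ideas that we have borrowed. In
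Section~\ref{Sfurther} we show that it also covers the setting of
\cite{cut}.

\section{The model}\label{Smodel}

We work in the most general setting of \cite{BJR}. Let $\sss$ be a
separable metric space and $\mu$ a Borel measure on $\sss$ with
$0<\mu(\sss)<\infty$. The parameter $n$ tends to infinity through some set
of positive reals. For each $n$ we are given a random sequence
$x_1,\dots,x_N$ of points of $\sss$, the \emph{types}, whose length
$N=N(n)$ may also be random. These data form a \emph{generalized vertex
space} if
\begin{equation}\label{nu}
 \nu_n:=\frac1n\sum_{v=1}^N\delta_{x_v}\pto\mu
\end{equation}
in the (metrizable) weak topology on finite Borel measures.

A \emph{kernel} is a symmetric Borel function $\sss^2\to[0,\infty)$. Given
kernels $\kk_n$, let $G_n$ be the graph on $V=\{1,\dots,N\}$ in which,
conditional on the types, the edges are independent and $uv$ is present
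with probability
\[
 p_{uv}:=\min\{\kk_n(x_u,x_v)/n,\,1\}\qquad(u\ne v).
\]
We put $p_{vv}:=0$, and write $e(G_n)$ for the number of edges.

\begin{definition}
The sequence $(\kk_n)$ is \emph{graphical with limit $\kk$} if $\kk$ is an
integrable, a.e.\ continuous kernel such that, for a.e.\ $(y,z)\in\sss^2$,
\begin{equation}\label{conv}
 \kk_n(y_n,z_n)\to\kk(y,z)\quad\text{whenever $y_n\to y$ and $z_n\to z$,}
\end{equation}
and such that
\begin{equation}\label{edges}
 \frac1n\E e(G_n)\to\frac12\iint\kk .
\end{equation}
\end{definition}

Here and below, integrals are taken with respect to $\mu$ or
$\mu\times\mu$.

\begin{definition}
A measurable set $H\subseteq\sss$ is \emph{invariant} if $\kk=0$ a.e.\ on
$H\times(\sss\setminus H)$. A measurable set $D$ is \emph{indivisible} if,
for every invariant $H$, one of $D\cap H$ and $D\setminus H$ is null. The
kernel $\kk$ is \emph{irreducible} if $\sss$ is indivisible. It is
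\emph{quasi-irreducible} if there is a set $\sss'$ of positive measure,
with null boundary, such that $\kk$ vanishes off $\sss'\times\sss'$ and
restricts to an irreducible kernel on $\sss'$.
\end{definition}

In the last case $\sss'$ is indivisible, because $H\cap\sss'$ is invariant
for the restricted kernel whenever $H$ is invariant for $\kk$.

\subsection{A branching process}
Consider the Galton--Watson process in which the children of a particle of
type $x$ form a Poisson process on $\sss$ with intensity
$\kk(x,y)\dd\mu(y)$. Let $\rk(x)$ be the probability that every generation
is non-empty when we start from one particle of type $x$, and let
$\rho(\kk):=\int\rk$.

\subsection{An integral operator}
For measurable $f\ge0$ define
\[
 Tf(x):=\int\kk(x,y)f(y)\dd\mu(y),\qquad \Phi f:=1-e^{-Tf}.
\]
Both maps are monotone in $f$. Let
$\norm T:=\sup\{\norm{Tf}_2:f\ge0,\ \norm f_2\le1\}$, which may be
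infinite.

\section{Main results}\label{Sresults}

We write $C_j(G)$ for the order of the $j$th largest component of $G$. The
abbreviation \emph{whp} means with probability tending to $1$. We write
$Y_n=o_p(n)$ if $Y_n/n\pto0$, and $Y_n=\Theta(n)$ whp if there are
constants $0<a<b$ such that $an\le Y_n\le bn$ whp.

The following is \cite[Theorem 3.1]{BJR}.

\begin{theorem}[Bollob\'as, Janson and Riordan]\label{Tmain}
Suppose that $(\kk_n)$ is graphical with limit $\kk$ on a generalized
vertex space.
\begin{enumerate}
\item If $\norm T\le1$, then $C_1(G_n)=o_p(n)$. If $\norm T>1$, then
$C_1(G_n)=\Theta(n)$ whp.
\item For every $\eps>0$, whp $C_1(G_n)/n\le\rho(\kk)+\eps$.
\item If $\kk$ is quasi-irreducible, then $C_1(G_n)/n\pto\rho(\kk)$.
\end{enumerate}
Moreover, $\rho(\kk)<\mu(\sss)$ always, and $\rho(\kk)>0$ exactly when
$\norm T>1$.
\end{theorem}

The uniqueness of the giant component \cite[Theorem 3.6]{BJR} will take
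only a few more lines.

\begin{theorem}[Bollob\'as, Janson and Riordan]\label{Tuniq}
Suppose in addition that $\kk$ is quasi-irreducible, and let
$\omega=\omega(n)\to\infty$ with $\omega=o(n)$. Then
\[
 \sum_{j\ge2:\ C_j(G_n)\ge\omega}C_j(G_n)=o_p(n).
\]
\end{theorem}

\begin{remark}\label{Rtools}
Besides elementary measure theory and probability, the proofs use three
textbook facts.
\begin{itemize}
\item[(a)] Skorohod's theorem \cite[Theorem 4.30]{Kall}: if probability
measures on a separable metric space converge weakly, then there are random
elements with these laws that converge almost surely to one with the
limiting law.
\item[(b)] A bounded symmetric kernel on a finite measure space defines a
compact self-adjoint operator on $L^2$. If non-zero, this operator has an
eigenvalue whose modulus is its norm, and the eigenspace has finite
dimension.
\item[(c)] A closed bounded convex subset of a separable Hilbert space is
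compact and metrizable in the weak topology.
\end{itemize}
\end{remark}

\section{An example}\label{Sex}

This section is only an illustration, and is not used later.

\begin{example}
{\bf The Erd\H os--R\'enyi graph.}
Take $G(n,c/n)$ with $c>1$, and let $\rho$ be the positive root of
$\rho=1-e^{-c\rho}$. By Chebyshev's inequality, the graph induced by a
fixed set of $bn$ vertices has $be^{-cb}n+o_p(n)$ isolated vertices.
Suppose that we reveal components one by one, and stop having found $an$
vertices. Applying the estimate with $b=1$ and with $b=1-a$, we see that
the number of isolated vertices found is $R(a)n+o_p(n)$, where
\[
 R(a)=e^{-c}-(1-a)e^{-c(1-a)}=e^{-c(1-a)}\bigl(a-1+e^{-ca}\bigr).
\]
The function $R$ is negative on $(0,\rho)$, so whp
$a\notin[\eps,\rho-\eps]$. If we stop as soon as $a\ge\eps$, the last
component therefore has at least $(\rho-2\eps)n$ vertices whp. Also, $R$ is
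positive on $(\rho,1]$, so whp the component of a random vertex has at most
$(\rho+\eps)n$ vertices.
\end{example}

\section{Branching process lemmas}\label{Sbranch}

From now on we assume that $\mu(\sss)=1$. To arrange this, divide $\mu$ by
$\mu(\sss)$ and multiply $n$ and all the kernels by $\mu(\sss)$. This
preserves the hypotheses, and changes none of $G_n$, $T$, $\norm T$, $\rk$
and $n\rho(\kk)$.

Let $\cK$ be the set of measurable functions $\sss\to[0,1]$, modulo
equality a.e. All relations between functions are to hold a.e. Since $\kk$
is integrable, $T1<\infty$.

\begin{lemma}\label{Lmax}
We have $\rk=\Phi\rk<1$. If $f\in\cK$ and $f\le\Phi f$, then $f\le\rk$.
\end{lemma}

\begin{proof}
By induction and Poisson thinning, $\Phi^k1(x)$ is the probability that
generation $k$ is non-empty when we start from type $x$. Thus $\Phi^k1$
decreases to $\rk$. As $T1<\infty$, dominated convergence gives
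$\rk=\Phi\rk\le\Phi1<1$. If $f\le\Phi f$, then $f\le\Phi^kf\le\Phi^k1$ for
all $k$.
\end{proof}

The next lemma provides the gap across which the revealed set will have to
jump.

\begin{lemma}\label{Lgap}
Let $D$ be indivisible, and let $f\in\cK$ satisfy $f\ge\Phi f$. Then either
$f=0$ on $D$, or $f\ge\rk$ on $D$.
\end{lemma}

\begin{proof}
Let $H=\{f>0\}$. Outside $H$ we have $Tf=0$, so $H$ is invariant. It is
therefore enough to show that $\{0<f<\rk\}$ is null.

Let $g=\min\{f,\rk\}$, so that $\Phi g\le\min\{\Phi f,\Phi\rk\}\le g$.
Writing $\ell(s)=-\log(1-s)$, we have $Tg\le\ell(g)$ and $T\rk=\ell(\rk)$.
By the symmetry of $\kk$,
\[
 \int g\,\ell(\rk)=\int g\,T\rk=\int\rk\,Tg\le\int\rk\,\ell(g),
\]
and the left-hand side is at most $\iint\kk<\infty$. But $\ell(s)/s$ is
strictly increasing on $(0,1)$, so $\rk\ell(g)\le g\ell(\rk)$, with strict
inequality on $\{0<g<\rk\}=\{0<f<\rk\}$. Hence this set is null.
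\end{proof}

\begin{lemma}\label{Lcrit}
If $\norm T\le1$, then $\rk=0$. If $\norm T>1$, then $\int_D\rk>0$ for some
indivisible set $D$.
\end{lemma}

\begin{proof}
We have $T\rk=-\log(1-\rk)>\rk$ wherever $\rk>0$. So if $\rk\ne0$, then
$\norm{T\rk}_2>\norm{\rk}_2$ and $\norm T>1$.

Now let $\norm T>1$. By monotone convergence, the operator $T_M$ with
kernel $\min\{\kk,M\}$ has norm greater than $1$ for some $M<\infty$. By
Remark~\ref{Rtools}(b), $T_M$ has an eigenvalue $\lambda$ with
$|\lambda|>1$ and with a finite-dimensional eigenspace. In this eigenspace,
choose as many non-zero functions with pairwise disjoint supports as
possible. Let $h$ be one of them, and let $D=\{h\ne0\}$. If $H$ is
invariant, then $h\ett_H$ and $h\ett_{\sss\setminus H}$ lie in the
eigenspace, so by maximality one of them is zero. Thus $D$ is indivisible.

The function $h$ is bounded, since $|h|\le|T_Mh|\le M\norm h_1$, and
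$T|h|\ge|T_Mh|=|\lambda||h|$. As $1-e^{-|\lambda|t}\ge t$ for small
$t\ge0$, we have $\delta|h|\le\Phi(\delta|h|)$ for some $\delta>0$.
Lemma~\ref{Lmax} gives $\rk\ge\delta|h|>0$ on $D$.
\end{proof}

\section{Approximation}\label{Sapprox}

We use the hypotheses on the types and kernels only once, to show that the
matrix $(Np_{uv})$ is close to $\kk$ in $L^1$.

Regard the types as fixed. By a \emph{coupling} we mean a random pair
$(U,X)$, where $U$ is uniform on $V$ and $X$ has law $\mu$. Let $(U',X')$
be an independent copy, and put
\[
 \Delta:=Np_{UU'}-\kk(X,X').
\]
We write $\bP$ and $\bE$ for probability and expectation over these
auxiliary variables. Call fixed types \emph{good}, along a given sequence
of values of $n$, if $N/n\to1$ and there are couplings for which
\begin{equation}\label{good}
 \bE|\Delta|\to0.
\end{equation}

\begin{lemma}\label{Lgood}
Every sequence of values of $n$ tending to infinity has a subsequence along
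which the types are almost surely good.
\end{lemma}

\begin{proof}
Realize the types for all $n$ in the sequence on one probability space. By
\eqref{nu} we may pass to a subsequence along which $\nu_n\to\mu$ almost
surely. Fix such an outcome. Then $N/n=\nu_n(\sss)\to1$, and Skorohod's
theorem gives random points $Y_n$ with law $(n/N)\nu_n$ that converge
almost surely to a point $X$ with law $\mu$. Let $U$ be uniform among the
vertices of type $Y_n$; then $(U,X)$ is a coupling. By \eqref{conv}, and
since $\bP(U=U')=1/N$, we have $\Delta\to0$ in probability. The negative
part $\Delta^-$ is at most $\kk(X,X')$, so $\bE\Delta^-\to0$ by dominated
convergence. Hence
\begin{equation}\label{scheffe}
 0\le\bE|\Delta|=\bE\Delta+2\bE\Delta^-
 =\frac1N\sum_{u,v}p_{uv}-\iint\kk+o(1).
\end{equation}

Now let the types be random again, and put
$b_n=\frac1n\sum_{u,v}p_{uv}-\iint\kk$. By \eqref{scheffe}, $b_n^-\to0$
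almost surely, and $b_n^-\le\iint\kk$, so $\E b_n^-\to0$. Also $\E b_n\to0$
by \eqref{edges}. Thus $\E|b_n|\to0$, and $b_n\to0$ almost surely along a
further subsequence. Along this subsequence, \eqref{scheffe} gives
\eqref{good}.
\end{proof}

Consequently, if a property of $G_n$ holds whp for all fixed good types,
then it holds whp in general. Indeed, every sequence of values of $n$ then
has a subsequence along which the conditional probability of failure tends
to $0$ almost surely, and we may take expectations. So \emph{from now on
the types are fixed and good}, and we fix couplings satisfying
\eqref{good}. In particular,
\begin{equation}\label{sparse}
 \sum_{u,v}p_{uv}=O(N).
\end{equation}

\section{The number of isolated vertices}\label{Siso}

The \emph{profile} of a set $B\subseteq V$ is the function $f_B\in\cK$
given by
\[
 f_B(x):=\bP(U\in B\mid X=x).
\]
Profiles add over disjoint sets, $f_V=1$, and $\int f_B=|B|/N$. Let
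$\iso(B)$ be the set of isolated vertices of the induced graph $G_n[B]$.
Write $\ip{w,f}=\int wf$, and for $g\in\cK$ put
\[
 Jg:=g\,e^{-Tg}.
\]

\begin{lemma}\label{Liso}
For each $w\in\cK$,
\[
 \max_{B\subseteq V}\E\bigl|\ip{w,f_{\iso(B)}}-\ip{w,Jf_B}\bigr|\to0.
\]
\end{lemma}

\begin{proof}
Let $Y=\ip{w,f_{\iso(B)}}$. This is a linear combination of the indicators
of the events $\{v\in\iso(B)\}$, $v\in B$, with coefficients
$\ip{w,f_{\{v\}}}\in[0,1/N]$. These events have probabilities
$q_v=\prod_{u\in B}(1-p_{uv})$. If $\pi$ is the probability that two
distinct vertices $u,v\in B$ are both in $\iso(B)$, then
$q_uq_v=(1-p_{uv})\pi$, so the covariance of the two indicators is
$p_{uv}\pi\le p_{uv}$. By \eqref{sparse},
\[
 \Var Y\le N^{-2}\Bigl(N+\sum_{u,v}p_{uv}\Bigr)=O(1/N).
\]

For the mean, the definition of a profile gives
\[
 \E Y-\ip{w,Jf_B}
 =\bE\bigl[w(X)\ett_{\{U\in B\}}\bigl(q_U-e^{-Tf_B(X)}\bigr)\bigr].
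\]
We compare both terms in the last factor with $e^{-s_U}$, where
$s_v=\sum_{u\in B}p_{uv}$. First,
$s_U-Tf_B(X)=\bE[\Delta\ett_{\{U'\in B\}}\mid U,X]$, so
\begin{equation}\label{mean1}
 \bE\bigl|e^{-s_U}-e^{-Tf_B(X)}\bigr|\le\bE|\Delta|\to0.
\end{equation}
Second, $|q_v-e^{-s_v}|\le\sum_up_{uv}^2$, since $|1-p-e^{-p}|\le p^2$.
Therefore
\begin{equation}\label{mean2}
\begin{split}
 \bE|q_U-e^{-s_U}|&\le\bE\bigl[Np_{UU'}^2\bigr]
 =\bE\bigl[p_{UU'}\bigl(\Delta+\kk(X,X')\bigr)\bigr]\\
 &\le\bE|\Delta|+\sqrt N\,\bE p_{UU'}+\iint_{\{\kk>\sqrt N\}}\kk\ \to\ 0,
\end{split}
\end{equation}
because $\bE p_{UU'}=O(1/N)$ by \eqref{sparse}. None of these bounds
depends on $B$.
\end{proof}

Call a random set $A\subseteq V$ a \emph{stopping set} if it is a union of
components of $G_n$ and, for each fixed $B$, the event $\{A=V\setminus B\}$
is independent of $G_n[B]$. The second condition holds whenever $A$ is
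found by a procedure that inspects only pairs with at least one end in $A$.
The procedure may use extra randomness independent of $G_n$.

Give $\cK$ the weak topology of the separable Hilbert space $L^2(\mu)$. By
Remark~\ref{Rtools}(c), $\cK$ is compact and metrizable.

\begin{lemma}\label{Lstop}
For each $n$ let $A$ be a stopping set, and let $\cF\subseteq\cK$ be a
fixed closed set. Then whp $f_A\notin\cF$, provided that either
\begin{enumerate}
\item no $f\in\cF$ satisfies $f\ge\Phi f$; or
\item no $f\in\cF$ satisfies $f=\Phi f$, and $A$ is a union of $o(N)$
components.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\cK$ let
\begin{equation}\label{R}
 Rf:=J1-J(1-f)=e^{-T(1-f)}\,(f-\Phi f).
\end{equation}
Let $Z=A\cap\iso(V)$. As $A$ is a union of components, $\iso(V)$ is the
disjoint union of $Z$ and $\iso(V\setminus A)$. Apply Lemma~\ref{Liso} with
$B=V$ and, after conditioning on $A$, with $B=V\setminus A$. Subtracting,
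we obtain for each fixed $w\in\cK$
\begin{equation}\label{key}
 \ip{w,Rf_A}=\ip{w,f_Z}+o_p(1),
 \qquad\text{where}\quad 0\le\ip{w,f_Z}\le|Z|/N.
\end{equation}

Next, $f\mapsto\ip{w,Rf}$ is continuous on $\cK$. To see this, let
$g_k\to g$ in $\cK$. The $g_k$ are uniformly bounded and $L^2$ is dense in
$L^1$, so $Tg_k(x)\to Tg(x)$ whenever $\kk(x,\cdot)$ is integrable. Hence
$e^{-Tg_k}\to e^{-Tg}$ in $L^1$, and
$\ip{w,Jg_k}=\ip{we^{-Tg},g_k}+o(1)\to\ip{w,Jg}$.

Let $f\in\cF$. By \eqref{R}, $Rf$ has the same sign as $f-\Phi f$. So there
is an indicator function $w$ such that $c=\ip{w,Rf}$ is negative in case
(i), and non-zero in case (ii). In case (ii) we also have $|Z|=o(N)$. In
both cases, \eqref{key} shows that whp $f_A$ lies outside the open
neighbourhood
\[
 \{g\in\cK:|\ip{w,Rg}-c|<|c|/2\}
\]
of $f$. Finitely many of these neighbourhoods cover the compact set $\cF$.
\end{proof}

\section{The giant component}\label{Sgiant}

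\begin{proof}[Proof of Theorem~\ref{Tmain}]
The final assertions, about $\rho(\kk)$, follow from Lemmas \ref{Lmax} and
\ref{Lcrit}. Recall that $N/n\to1$.

\smallskip
\emph{Upper bound.}
Let $A$ be the component of a uniformly random vertex, chosen independently
of $G_n$. This is a stopping set. By Lemma~\ref{Lmax}, the closed set
$\{f\in\cK:\int f\ge\rho(\kk)+\eps\}$ contains no solution of $f=\Phi f$.
Hence, by Lemma~\ref{Lstop}(ii),
\[
 \eps\,\PP\bigl(C_1(G_n)\ge(\rho(\kk)+\eps)N\bigr)
 \le\PP\bigl(|A|\ge(\rho(\kk)+\eps)N\bigr)\to0.
\]
This proves (ii), and with Lemma~\ref{Lcrit} it proves the first half of
(i).

\smallskip
\emph{Lower bound.}
Let $D$ be an indivisible set with $r:=\int_D\rk>0$, and let $0<\eps<r/2$.
Call $\int_Df_B$ the \emph{weight} of $B\subseteq V$. Weight is additive,
the weight of $B$ is at most $|B|/N$, and $V$ has weight
$\mu(D)\ge r>\eps$.

Starting from $A=\emptyset$, repeatedly add to $A$ the component of the
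least vertex outside $A$. Stop as soon as $A$ has weight at least $\eps$.
The result is a stopping set. By Lemma~\ref{Lgap}, the closed set
\[
 \Bigl\{f\in\cK:\eps\le\int_Df\le r-\eps\Bigr\}
\]
contains no $f$ with $f\ge\Phi f$. So, by Lemma~\ref{Lstop}(i), whp $A$ has
weight greater than $r-\eps$. Before the last component was added, the
weight was less than $\eps$. Thus whp that component has weight greater
than $r-2\eps$, and
\begin{equation}\label{lower}
 C_1(G_n)\ge(r-2\eps)N.
\end{equation}

If $\norm T>1$, take the set $D$ of Lemma~\ref{Lcrit}, which does not
depend on the types. Then \eqref{lower} and $C_1(G_n)\le N$ give the second
half of (i). If $\kk$ is quasi-irreducible and $\rho(\kk)>0$, take
$D=\sss'$. Since $\rk=0$ outside $\sss'$, we have $r=\rho(\kk)$, and (iii)
follows from \eqref{lower} and (ii). If $\rho(\kk)=0$, then (iii) follows
from (ii) alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tuniq}]
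Let $A$ be the union of the components of $\lceil N/\sqrt\omega\,\rceil$
independent uniformly random vertices. As above, Lemma~\ref{Lstop}(ii)
gives $|A|\le\rho(\kk)n+o_p(n)$. Given $G_n$, a component of order at least
$\omega$ is missed by $A$ with probability at most $e^{-\sqrt\omega}$. By
Markov's inequality, all such components together have at most
$|A|+o_p(n)\le\rho(\kk)n+o_p(n)$ vertices. If there are any, the largest
accounts for $\rho(\kk)n+o_p(n)$ of these vertices, by
Theorem~\ref{Tmain}(iii).
\end{proof}

\section{Relationship to earlier results}\label{Searlier}

\subsection{Other proofs}
The original proof \cite[Sections 5--9]{BJR} first treats finitely many
types, using a coupling with branching processes, a second moment
calculation and sprinkling. It then constructs quasi-irreducible
finite-type approximations to $\kk$, and passes to the limit using
continuity theorems for the branching process. The proof in \cite{cut},
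which extends the bounded case due to Bollob\'as, Borgs, Chayes and Riordan
\cite{BBCR}, works with general kernels directly. It still counts small
components and then joins the large ones, and it draws on \cite{BJR} both
for the branching process and for the deduction of Theorem~\ref{Tmain}.

Van der Hofstad \cite{vdH} gives a general criterion for the giant
component to have the size predicted by the local limit. To apply it, one
must prove local convergence, and also show that two vertices in large
components are usually connected. Andreis, K\"onig, Langhammer and
Patterson \cite{AKLP} recover the phase transition, for compact type
spaces, from a large deviation principle. The exploration arguments of
Krivelevich and Sudakov \cite{KS} and of Christoph, Morawski and Wigderson
\cite{CMW} locate the threshold in their respective settings, but do not
give the asymptotic size of the giant component.

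The proof above has no counterpart to the local limit, to the joining of
large components, or to the continuity theorems. The branching process
appears only in Lemma~\ref{Lmax}, because $\rho(\kk)$ is defined in terms
of it.

\subsection{The closest ideas}
When a component of $G(n,p)$ is explored vertex by vertex, the number of
vertices not yet reached after $t$ steps, divided by $(1-p)^t$, is a
martingale. Martingales and identities of this kind are classical for
epidemics; see von Bahr and Martin-L\"of \cite{vBML}, Martin-L\"of
\cite{ML} and Ball \cite{Ball}. R\'ath \cite{Rath} based a short proof of
the central limit theorem for the giant component of $G(n,p)$ on a family
of such identities. For the component $A$ of a fixed vertex, one of them
reads
\[
 \E\bigl[(n-|A|)(1-p)^{-|A|}\bigr]=n-1.
\]
After multiplication by $(1-p)^{n-1}$, each side is the expected number of
isolated vertices outside $A$. This is the homogeneous case of \eqref{key},
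in expectation. Ma and Sun \cite{MaSun} use a measure-valued form of the
martingale, started from a small random set of vertices, to study
fluctuations for bounded kernels. They take the laws of large numbers of
\cite{BJR} as their starting point. Finding the giant component from a
range of sizes at which an exploration cannot stop is also a familiar idea;
see Karp \cite{Karp} and Janson and Luczak \cite{JL}.

What we have not seen elsewhere is the use of the isolated vertices
themselves, as in Lemma~\ref{Lstop}, and its combination with
Lemma~\ref{Lgap}. Counting isolated vertices makes a vertex-by-vertex
exploration unnecessary. It also avoids dividing by products that may be
very small or zero, which is why unbounded kernels cause no difficulty.

The preparatory lemmas owe much to \cite{BJR}. Lemma~\ref{Lmax} is
standard, and appears in \cite[Section 5]{BJR}. The use of symmetry in
Lemma~\ref{Lgap} is adapted from the uniqueness proof in
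\cite[Lemma 5.9]{BJR}. Lemma~\ref{Lcrit} follows
\cite[Lemmas 5.11--5.16]{BJR}, except that the choice of $h$ replaces a
decomposition of $\kk$ into irreducible parts. A version of
Lemma~\ref{Lgood} is proved by finite-type approximation in
\cite[Section 1.2]{cut}. Our proof applies the usual argument for
Scheff\'e's lemma twice, the second time as in \cite[Lemma 8.7]{BJR}.

\section{Further remarks}\label{Sfurther}

The condition \eqref{good} was used only to prove Lemma~\ref{Liso}, and
convergence in the cut metric is enough for that. As in \cite{cut}, let
$\kk$ be an integrable kernel on $[0,1]$, and let $(a_{uv})$ be symmetric
non-negative $n\times n$ matrices converging to $\kk$ in the cut metric.
Take $N=n$ and $p_{uv}=\min\{a_{uv}/n,1\}$ for $u\ne v$. The cut norm is
equivalent to the operator norm from $L^\infty$ to $L^1$, so there are
couplings for which $\Delta:=a_{UU'}-\kk(X,X')$ satisfies
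\[
 \delta_n:=\sup_{g:V\to[-1,1]}
 \bE\bigl|\bE[\Delta\,g(U')\mid U,X]\bigr|\to0.
\]

Taking $g=1$ gives \eqref{sparse}. With $s_v=\sum_{u\in B}a_{uv}/n$, taking
$g=\ett_B$ gives \eqref{mean1}, with $\delta_n$ in place of $\bE|\Delta|$.
It remains to replace \eqref{mean2}. Put
$\sigma_v=(\sum_ua_{uv}^2)^{1/2}/n$. Then
\[
 |q_v-e^{-s_v}|\le\min\{1,\ a_{vv}/n+\sigma_v^2\}\le2\sigma_v.
\]
Khintchine's inequality states that, for independent uniform signs $g(u)$
and real numbers $c_u$, the mean of $|\sum_ug(u)c_u|$ lies between
$(\frac13\sum_uc_u^2)^{1/2}$ and $(\sum_uc_u^2)^{1/2}$. Applying this to
the two sums in
\[
 \bE[\Delta\,g(U')\mid U,X]
 =\sum_ug(u)\,a_{Uu}/n-\sum_ug(u)\,Tf_{\{u\}}(X),
\]
we find that
\[
 \frac{\bE\sigma_U}{\sqrt3}
 \le\delta_n+\int\Bigl(\sum_u(Tf_{\{u\}})^2\Bigr)^{1/2}
 \le\delta_n+\int\Bigl(T1\cdot\max_uTf_{\{u\}}\Bigr)^{1/2}.
\]
The last integrand is at most $T1$. It tends to $0$ wherever $T1<\infty$,
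because $0\le f_{\{u\}}\le1$ and $\int f_{\{u\}}=1/n$. Hence
$\bE\sigma_U\to0$, and Lemma~\ref{Liso} holds.

The rest of the proof is unchanged. So the conclusions of Theorems
\ref{Tmain} and \ref{Tuniq} hold in this setting too, and they include
\cite[Theorem 1.1]{cut}.

\begin{thebibliography}{99}

\bibitem{AKLP}
L. Andreis, W. K\"onig, H. Langhammer and R. I. A. Patterson,
A large-deviations principle for all the components in a sparse
inhomogeneous random graph,
\emph{Probab. Theory Related Fields} \textbf{186} (2023), 521--620.

\bibitem{vBML}
B. von Bahr and A. Martin-L\"of,
Threshold limit theorems for some epidemic processes,
\emph{Adv. Appl. Probab.} \textbf{12} (1980), 319--349.

\bibitem{Ball}
F. Ball,
A unified approach to the distribution of total size and total area under
the trajectory of infectives in epidemic models,
\emph{Adv. Appl. Probab.} \textbf{18} (1986), 289--310.

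\bibitem{BBCR}
B. Bollob\'as, C. Borgs, J. Chayes and O. Riordan,
Percolation on dense graph sequences,
\emph{Ann. Probab.} \textbf{38} (2010), 150--183.

\bibitem{BJR}
B. Bollob\'as, S. Janson and O. Riordan,
The phase transition in inhomogeneous random graphs,
\emph{Random Struct. Alg.} \textbf{31} (2007), 3--122;
arXiv:math/0504589.

\bibitem{cut}
B. Bollob\'as, S. Janson and O. Riordan,
The cut metric, random graphs, and branching processes,
\emph{J. Stat. Phys.} \textbf{140} (2010), 289--335; arXiv:0901.2091.

\bibitem{CMW}
M. Christoph, P. Morawski and Y. Wigderson,
The critical probability for percolation on finite graphs,
arXiv:2608.19145.

\bibitem{ER}
P. Erd\H os and A. R\'enyi,
On the evolution of random graphs,
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{5} (1960),
17--61.

\bibitem{vdH}
R. van der Hofstad,
The giant in random graphs is almost local,
arXiv:2103.11733.

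\bibitem{JL}
S. Janson and M. Luczak,
A new approach to the giant component problem,
\emph{Random Struct. Alg.} \textbf{34} (2009), 197--216.

\bibitem{Kall}
O. Kallenberg,
\emph{Foundations of Modern Probability}, 2nd ed., Springer, New York,
2002.

\bibitem{Karp}
R. M. Karp,
The transitive closure of a random digraph,
\emph{Random Struct. Alg.} \textbf{1} (1990), 73--93.

\bibitem{KS}
M. Krivelevich and B. Sudakov,
The phase transition in random graphs: a simple proof,
\emph{Random Struct. Alg.} \textbf{43} (2013), 131--138.

\bibitem{MaSun}
H. Ma and W. Sun,
Infinite dimensional Gaussian limits for the giant component of
inhomogeneous random graphs,
arXiv:2611.11193.

\bibitem{ML}
A. Martin-L\"of,
Symmetric sampling procedures, general epidemic processes and their
threshold limit theorems,
\emph{J. Appl. Probab.} \textbf{23} (1986), 265--282.

\bibitem{Rath}
B. R\'ath,
A moment-generating formula for Erd\H os--R\'enyi component sizes,
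\emph{Electron. Commun. Probab.} \textbf{23} (2018); arXiv:1707.05169.

\bibitem{Sod}
B. S\"oderberg,
General formalism for inhomogeneous random graphs,
\emph{Phys. Rev. E} \textbf{66} (2002), 066121.

\end{thebibliography}

\end{document}
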